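\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Quasi-stationary distributions of killed processes from finite geometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Bena\"im, Champagnat, O\c{c}afrain and Villemonais on the existence of quasi-stationary distributions for Feller processes killed on leaving a relatively compact set. The distribution is a limit point of normalized finite geometric sums of the Green kernel, and the one estimate needed is obtained by squaring these sums. No fixed point theorem and no spectral theory are used. We also recover the corresponding existence theorem for degenerate stochastic differential equations.
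\end{abstract}

\section{Introduction}

\subsection{Context and objectives}

Let $(X_t)_{t\ge0}$ be a Feller process, $D$ a relatively compact subset of its state space, and $\tau=\inf\{t\ge0:X_t\notin D\}$. A probability $\mu$ on $D$ is a {\em quasi-stationary distribution} (QSD) if
\[
\PP_\mu(X_t\in\cdot\mid\tau>t)=\mu\qquad\mbox{for all }t\ge0.
\]
Background on this notion can be found in \cite{CMS,MV}.

Bena\"im, Champagnat, O\c{c}afrain and Villemonais \cite{BCOV} found an existence criterion that covers nonelliptic diffusions and piecewise deterministic processes. Suppose that the Green kernel $G$ of the killed process turns bounded continuous functions into continuous functions that vanish at the boundary. Their main result, \cite[Theorem 2.9]{BCOV}, has two parts:
\begin{description}
\item[(a)] The process can move a fixed distance away from the boundary, from every starting point in $D$, if and only if $G\phi\ge\theta\phi$ for some $\theta>0$ and some positive continuous $\phi$ vanishing at the boundary;
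\item[(b)] In that case a QSD exists.
\end{description}
Our objective is a simpler proof of this theorem, which is restated in full as Theorem~\ref{th:main}.

In \cite{BCOV}, the harder half of (a) is proved by locating the highest level of $\phi$ that can be reached from each point and bounding it uniformly from below. For (b), a Lyapunov-type estimate provides a compact convex set of measures that is invariant under a normalized version of $G$, and Tychonov's theorem gives a fixed point. A similar scheme appears in \cite[Theorem 4.2]{CMMS}.

Part (b) can also be deduced from a classical theorem going back to Krein and Rutman \cite{KR}: the spectral radius of a positive operator on $C(K)$, with $K$ compact, is an eigenvalue of the adjoint, with a positive eigenmeasure (see \cite[Appendix]{SW}). This moves the work into that theorem. Its standard proof introduces the spectral radius, shows that the resolvent blows up there, and normalizes the resolvent; see \cite{Karlin,Schaefer} and, for recent developments, \cite{FGM}. The quick fixed point proof that {\em some} eigenmeasure exists \cite{OT} is not enough here, since each Dirac mass at the boundary is an eigenmeasure of $G$, with eigenvalue zero.

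We work instead with finitely many powers of $G$ at a time. Given $n$, let $A$ be the positive multiple of $G$ for which $\|A^n\|=1$, and let $R=I+A+\dots+A^{n-1}$. Then
\[
R(I-A)=I-A^n\qquad\mbox{and}\qquad R^2\ge(n-1)A^n.
\]
By the inequality, some row of $R$ has mass at least $\sqrt{n-1}$. By the identity, this row is invariant under $A$ up to an error of norm at most $2$. Normalizing it and letting $n\to\infty$ proves (b). The harder half of (a) follows by comparing two geometric rates for the same powers of $G$.

Averaging iterates is the method of Krylov and Bogolyubov \cite{KB}, and it has been applied to positive operators under hypotheses of mean ergodic type \cite{Nussbaum}. We are not aware of an earlier use of the normalization $\|A^n\|=1$ together with the bound on $R^2$, which makes such hypotheses unnecessary. The easy half of (a) and the extension of $G$ by zero to the boundary are taken from \cite{BCOV}. The two preliminary lemmas are standard and also appear there, in slightly different form; we include their proofs.

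Section~\ref{sec:killed} contains the whole proof of the main theorem. Section~\ref{sec:sde} derives the result for diffusions stated next. The uniqueness and convergence theorems of \cite{BCOV} are not considered.

\subsection{Statement of the result for SDEs}

Let $D\subset\RR^d$ be a nonempty bounded open set, and let $(X_t)$ solve the Stratonovich equation
\begin{equation}\label{eq:sde}
dX_t=S^0(X_t)\,dt+\sum_{j=1}^mS^j(X_t)\circ dB^j_t,
\end{equation}
where the vector fields $S^j$ are smooth and $B$ is a Brownian motion in $\RR^m$. By a {\em controlled path} we mean a solution of
\[
\dot y=S^0(y)+\sum_{j=1}^mu^j(t)S^j(y)
\]
with $u$ piecewise continuous. The two hypotheses below are those of \cite{BCOV}.
\begin{description}
\item[(H1)] From every point of $\overline D$, some controlled path leaves $\overline D$.
\item[(H2)] For every $p\in\partial D$, the exit time from $\overline D$ is zero $\PP_p$-almost surely.
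\end{description}

\begin{theorem}[{\cite[Theorem 1.5]{BCOV}}]\label{th:sde}
Assume (H1) and (H2). Assume also that there is $\varepsilon>0$ such that, from every point of $D$, some controlled path reaches
$D_\varepsilon=\{x\in D:d(x,\partial D)>\varepsilon\}$ without leaving $D$. Then $(X_t)$ has a QSD on $D$.
\end{theorem}

\section{Killed processes}\label{sec:killed}

Let $(X_t)$ be a Feller process with c\`adl\`ag paths on a separable, locally compact metric space $M$. Let $D\subset M$ be a nonempty set whose closure $K$ is compact, and suppose that $D$ is relatively open in $K$. We write $C_b(D)$ for the bounded continuous functions on $D$, and identify $C_0(D)$ with the functions in $C(K)$ that vanish on $K\setminus D$.

\subsection{Preliminary results}

For $x\in K$, the killed semigroup and the Green kernel are given by
\[
P_tf(x)=\EE_x\big[f(X_t)\one_{\{t<\tau\}}\big],\qquad
Gf(x)=\int_0^\infty P_tf(x)\,dt=\EE_x\int_0^\tau f(X_t)\,dt.
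\]
Both depend only on $f|_D$, and both vanish for $x\in K\setminus D$. The Markov property gives $P_{s+t}=P_sP_t$. Throughout this section we assume
\begin{equation}\label{eq:feller}
G(C_b(D))\subset C_0(D).
\end{equation}
In particular $G\one$ is bounded, and $G$ maps $C(K)$ into itself. (In \cite{BCOV} it is also assumed that $M\setminus K$ is accessible from every point of $K$. We do not need this.)

Functions carry the supremum norm. The operator norm of a nonnegative kernel $A$ on $K$ is then $\|A\|=\sup_KA\one$, which is monotone in $A$ and submultiplicative.

An open set $U\subset M$ is {\em $D$-accessible} from $x\in D$ if $P_t(x,U)>0$ for some $t\ge0$. As in \cite{BCOV}, a QSD with {\em rate} $\lambda>0$ is a probability $\mu$ on $D$ such that $\mu P_t=e^{-\lambda t}\mu$ for all $t\ge0$.

\begin{lemma}\label{lem:access}
Let $U\subset M$ be open and let $x\in D$.
\begin{description}
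\item[(i)] If $U$ is $D$-accessible from $x$, then $G\psi(x)>0$ for every nonnegative $\psi\in C(K)$ that is positive on $U\cap K$.
\item[(ii)] Otherwise $G^n(x,U)=0$ for all $n\ge0$.
\end{description}
\end{lemma}

\prf (i) On the event $\{t<\tau,\ X_t\in U\}$, right continuity of the paths gives $\int_0^\tau\psi(X_s)\,ds>0$.

(ii) For $n\ge1$, $G^n(x,U)$ is the integral of $P_{t_1+\dots+t_n}(x,U)=0$ over $\RR_+^n$. For $n=0$ it equals $P_0(x,U)=0$. \qed

\begin{lemma}\label{lem:qsd}
If a probability $\mu$ on $K$ satisfies $\mu=\lambda\,\mu G$ for some $\lambda\ge0$, then $\mu$ is a QSD with rate $\lambda$.
\end{lemma}

\prf Clearly $\lambda>0$, and $\mu$ is carried by $D$ because $\mu G$ is. For a Borel set $B$, the function $v(t)=\mu P_t(B)$ satisfies
\[
v(t)=\lambda\,\mu GP_t(B)=\lambda\int_t^\infty v(s)\,ds.
\]
So $v$ is continuous, hence $C^1$ with $v'=-\lambda v$, and $v(t)=e^{-\lambda t}\mu(B)$. \qed

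\subsection{Green kernel and existence of QSDs}

\begin{theorem}[{\cite[Theorem 2.9]{BCOV}}]\label{th:main}
Under \eqref{eq:feller}, the following conditions are equivalent, and each implies that a QSD exists.
\begin{description}
\item[(i)] Some open set $U\subset M$ with $\overline{U\cap K}\subset D$ is $D$-accessible from every $x\in D$.
\item[(ii)] There are $\theta>0$ and $\phi\in C_0(D)$, positive on $D$, with $G\phi\ge\theta\phi$.
\end{description}
\end{theorem}

\prf {\em Step 1: (i) implies (ii).} For $x\in K$ let $\psi(x)=1\wedge d(x,M\setminus U)$, and put $\phi=G\psi\in C_0(D)$. By Lemma~\ref{lem:access}(i), $\phi>0$ on $D$, so its minimum $\theta$ on the compact set $\overline{U\cap K}$ is positive. Then $\phi\ge\theta\one_U\ge\theta\psi$ on $K$, and applying $G$ gives $G\phi\ge\theta\phi$.

From now on we assume (ii), with $\|\phi\|=1$. By iteration,
\begin{equation}\label{eq:lower}
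G^n\one\ge G^n\phi\ge\theta^n\phi\qquad\mbox{for all }n\ge0.
\end{equation}

{\em Step 2: (ii) implies (i).} Let $U=M\setminus\{y\in K:G\one(y)\le\theta/2\}$. This set is open, and $\overline{U\cap K}\subset\{G\one\ge\theta/2\}\subset D$. Suppose it is not $D$-accessible from some $x\in D$. By Lemma~\ref{lem:access}(ii), each measure $G^n(x,\cdot)$ is carried by $\{G\one\le\theta/2\}$, so
\[
G^{n+1}\one(x)\le\frac\theta2\,G^n\one(x).
\]
Hence $G^n\one(x)\le(\theta/2)^n$ for all $n$. This contradicts \eqref{eq:lower}, since $\phi(x)>0$.

{\em Step 3: existence of a QSD.} Fix $n\ge2$ and set
\[
\lambda_n=\|G^n\|^{-1/n},\qquad A=\lambda_nG,\qquad R=I+A+\dots+A^{n-1}.
\]
Then $\|A^n\|=1$, and $\lambda_n\le1/\theta$ by \eqref{eq:lower}. The expansion of $R^2$ consists of nonnegative kernels, $n-1$ of which are equal to $A^n$. Therefore
\[
\|R\|^2\ge\|R^2\|\ge(n-1)\|A^n\|=n-1.
\]
Let $x_n$ maximize the continuous function $R\one$ on $K$, so that $\mu_n=R(x_n,\cdot)/\|R\|$ is a probability. Since $R(I-A)=I-A^n$, every $f\in C(K)$ satisfies
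\begin{equation}\label{eq:approx}
\big|\mu_n(f)-\lambda_n\mu_n(Gf)\big|
=\frac{|f(x_n)-A^nf(x_n)|}{\|R\|}\le\frac{2\|f\|}{\sqrt{n-1}}.
\end{equation}
As $K$ is compact, along a subsequence $\lambda_n\to\lambda$ and $\mu_n$ converges weakly to a probability $\mu$ on $K$. Both $f$ and $Gf$ are continuous, so \eqref{eq:approx} gives $\mu=\lambda\,\mu G$. By Lemma~\ref{lem:qsd}, $\mu$ is a QSD. \qed

The two remarks below are not used elsewhere. They record further consequences of Step 3, which are usually obtained from Krein--Rutman theory.

\begin{remark}{\rm
Step 3 uses only that $\lambda_*=\sup_n\|G^n\|^{-1/n}$ is finite, and it produces a QSD with rate at most $\lambda_*$. Conversely, any QSD $\nu$ with rate $\lambda'$ satisfies $(\lambda')^{-n}=\nu G^n\one\le\|G^n\|$, so $\lambda'\ge\lambda_*$. Thus, under \eqref{eq:feller}, a QSD exists if and only if $\lambda_*<\infty$, and the one constructed above has the smallest possible rate.}
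\end{remark}

\begin{remark}{\rm
The same sums give right eigenfunctions. The functions $h_n=R\one/\|R\|$ have norm one and satisfy $\|h_n-\lambda_nGh_n\|\le(n-1)^{-1/2}$, hence also $\|h_n-\lambda_n^2G^2h_n\|\to0$. If $G$ is compact on $C_0(D)$, a subsequence therefore converges uniformly to some $h\ge0$ with $\|h\|=1$ and $h=\lambda_*Gh$. If moreover every open set meeting $D$ is $D$-accessible from every point of $D$, then $h>0$ on $D$ by Lemma~\ref{lem:access}(i). This recovers \cite[Corollary 2.12]{BCOV}.}
\end{remark}

\section{Application to SDEs}\label{sec:sde}

We now prove Theorem~\ref{th:sde}. The pathwise continuity argument is that of \cite[Section 3.2]{BCOV}. The tail bound on $\tau$ and the uniform integrability used there are replaced by an additional exponential killing.

\subsection{Classical facts}

Multiplying the vector fields by a smooth cutoff equal to one near $\overline D$ affects neither the hypotheses nor the killed process. We may thus assume that they have compact support, and use the following two results.
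\begin{description}
\item[(i)] The solution of \eqref{eq:sde} is a Feller, hence strong Markov, process. The solutions $X^x$ started at $x\in\RR^d$ can be chosen so that, almost surely, $x\mapsto X^x$ is continuous for uniform convergence on compact time intervals \cite[Chapter 8]{LeGall}.
\item[(ii)] If $y$ is a controlled path started at $x$ and $t,\delta>0$, then $\sup_{s\le t}|X^x_s-y(s)|<\delta$ with positive probability. This is part of the support theorem of Stroock and Varadhan \cite{SV}.
\end{description}

\subsection{Proof of Theorem \ref{th:sde}}

Let $\tau^x$ and $\sigma^x$ be the exit times of $X^x$ from $D$ and from $\overline D$. Send the process to an isolated absorbing point at an independent exponential time of mean one. The new process is Feller, its killed semigroup is $e^{-t}P_t$, and its Green kernel is
\[
\widetilde Gf(x)=\EE\int_0^\infty e^{-t}f(X^x_t)\one_{\{t<\tau^x\}}\,dt.
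\]

We check that $\widetilde G$ satisfies \eqref{eq:feller}. Fix $f\in C_b(D)$ and $x\in\overline D$. By (H2) and the strong Markov property at $\tau^x$, we have $\tau^x=\sigma^x$ almost surely. Let $z\to x$ in $\overline D$.
\begin{itemize}
\item If $t<\tau^x$, then $X^x([0,t])$ is a compact subset of $D$, so eventually $t<\tau^z$.
\item If $t>\sigma^x$, then $X^x_s\notin\overline D$ for some $s<t$, so eventually $\tau^z<t$.
\end{itemize}
Thus, almost surely, the integrand for $z$ converges to the integrand for $x$ at every $t\ne\tau^x$. By dominated convergence $\widetilde Gf$ is continuous on $\overline D$. It vanishes on $\partial D$, so it belongs to $C_0(D)$.

By the support theorem, $U=D_\varepsilon$ satisfies condition (i) of Theorem~\ref{th:main} for the new process. Hence there are a probability $\mu$ on $D$ and $\lambda>0$ such that $e^{-t}\mu P_t=e^{-\lambda t}\mu$, that is,
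\[
\mu P_t=e^{-(\lambda-1)t}\mu\qquad\mbox{for all }t\ge0.
\]
Finally, (H1) and the support theorem give $\PP_x(\tau<\infty)>0$ for all $x\in D$. So $\mu P_t\one<1$ for some $t$, which forces $\lambda>1$. Therefore $\mu$ is a QSD with rate $\lambda-1$. \qed

\end{document}
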